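\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Quantization of K\"ahler manifolds]
{Quantization of K\"ahler Manifolds by Differentiation under the Integral Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, elementary proof that the Reshetikhin--Takhtajan formula
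quantizes every K\"ahler manifold. Associativity and the unit both follow from
differentiating the formula once.
\end{abstract}
\maketitle

\section{Introduction}

Deformation quantization, as formulated by Bayen, Flato, Fronsdal, Lichnerowicz
and Sternheimer~\cite{BFFLS}, asks for an associative deformation of the product
of functions whose commutator begins with the Poisson bracket. Such
$\star$-products exist on symplectic manifolds by the work of De Wilde and
Lecomte~\cite{DWL} and Fedosov~\cite{Fed}, and on Poisson manifolds by the work
of Kontsevich~\cite{Kon}.

For K\"ahler manifolds the subject goes back to Berezin~\cite{Ber}, who wrote the
product of symbols as an integral and found its classical limit under strong
assumptions on the metric. Karabegov~\cite{Kar1} constructed and classified the
$\star$-products with separation of variables on an arbitrary K\"ahler manifold.
He obtained the left multiplications as solutions of a system of commutation
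relations, checking the compatibility of the system at each order in $\hbar$.
Bordemann and Waldmann~\cite{BW} gave a construction by Fedosov's method.

Reshetikhin and Takhtajan~\cite{RT} found an explicit formula. If $\Phi$ is a
local K\"ahler potential, they set
\begin{equation}\label{intro}
(f\bullet g)(z,\bar z)=\int f(z,\bar v)\,g(v,\bar z)\,
e^{(\Phi(z,\bar v)+\Phi(v,\bar z)-\Phi(z,\bar z)-\Phi(v,\bar v))/\hbar}\,
d\mu_\hbar(v,\bar v),
\end{equation}
where the integral stands for its Laplace expansion at $v=z$. Their main theorem
says that this series is a sum over Feynman graphs and defines a $\star$-product,
with a unit and a trace, on any complex manifold with a smooth symplectic form of
type $(1,1)$. Twisting by the unit makes $1$ the unit. They derive associativity
from a Fubini theorem for formal double integrals, transferred from the convergent
case by the permanence of algebraic identities. The unit comes from the
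deformation theory of algebras.

Other explicit formulas followed. Gammelgaard~\cite{Gam} gave one in terms of
acyclic graphs and proved associativity by fusing graphs; Karabegov~\cite{Kar2}
rederived it from~\cite{Kar1}. Xu~\cite{Xu} gave one for the Berezin product,
building on the analytic work of Engli\v s (see~\cite{Eng}). Karabegov and
Schlichenmaier~\cite{KS} and Karabegov~\cite{Kar3} start from a $\star$-product
already known to exist, and identify operators attached to it as formal integrals.

Here we prove the theorem of Reshetikhin and Takhtajan from the following
observation. The variable $z$, as opposed to $\bar z$, enters the integrand
of~\eqref{intro} only through
$f(z,\bar v)e^{(\Phi(z,\bar v)-\Phi(z,\bar z))/\hbar}$. Differentiation under the
integral sign therefore gives
\[
(\hbar\del_i+\del_i\Phi)(f\bullet g)=\bigl((\hbar\del_i+\del_i\Phi)f\bigr)\bullet g ,
\]
and a similar identity holds for $\bar z$ and $g$. These identities force
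$\bullet$ to have a unit and to be associative, by an argument of a few lines.

The operators $\hbar\del_i+\del_i\Phi$ are Karabegov's. So is the idea of
controlling a product through their commutant, and our Lemma~\ref{unique} is
essentially the easy, uniqueness half of~\cite[Proposition~2]{Kar1}. Our
contribution is to apply that half directly to the integral, which then replaces
the existence half. There is no double formal integral, no compatibility condition
to check, no cohomology and no surgery on graphs. Smooth and indefinite metrics are
treated from the start, and no result of the papers above is assumed. We do not
revisit the supplementary computations of second order terms in~\cite{RT}, or
the projector and Toeplitz operators of~\cite[\S\S4.2--4.3]{RT}.

The paper is arranged as follows. Section~2 recalls Berezin's integral and states
three rules of Gaussian integration. Section~3 treats the product $\bullet$ and
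ends with the main theorem, Theorem~\ref{main}. Section~4 treats the normalized
product. The three rules are verified in the Appendix.

\section{Berezin's integral}

\subsection{The product of symbols}
Let $U\subset\CC^n$ be open and let $\A=C^\infty(U)$, with complex values. Fix a
real function $\Phi\in\A$ such that the Hermitian matrix $H=(h_{i\bar j})$,
$h_{i\bar j}=\del_i\delb_j\Phi$, is invertible everywhere. We sum over repeated
indices and define $h^{i\bar j}$ by $h^{i\bar j}h_{k\bar j}=\delta^i_k$. With the
normalizations of~\cite{RT}, the symplectic form and the Poisson bracket are
\[
\omega=\frac{\sqrt{-1}}{2}h_{i\bar j}\,dz^i\wedge d\bar z^j,\qquad
\{f,g\}=\frac{2}{\sqrt{-1}}h^{i\bar j}(\del_if\,\delb_jg-\delb_jf\,\del_ig),
\]
and the measure is $d\mu_\hbar=\hbar^{-n}\det H\,dz$, where
$dz=\prod_i|dz^i\wedge d\bar z^i|/2\pi$.

A \emph{$\star$-product} is an associative $\CC[[\hbar]]$-bilinear product on
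$\A[[\hbar]]$ with bidifferential coefficients, such that the product of $f$ and
$g$ is $fg+O(\hbar)$ and their commutator is
$\frac{\hbar}{2\sqrt{-1}}\{f,g\}+O(\hbar^2)$. It is \emph{normalized} if $1$ is
its unit.

Suppose for a moment that $H>0$ and that all functions continue analytically off
the diagonal. If the Bergman kernel of the measure $e^{-\Phi/\hbar}d\mu_\hbar$ is
written as $e_\hbar(z,\bar v)e^{\Phi(z,\bar v)/\hbar}$, then Berezin's product of
covariant symbols is
\begin{equation}\label{berezin}
\int f(z,\bar v)\,g(v,\bar z)\,
\frac{e_\hbar(z,\bar v)\,e_\hbar(v,\bar z)}{e_\hbar(z,\bar z)}\,
e^{\phi/\hbar}\,d\mu_\hbar(v,\bar v),
\end{equation}
where
\begin{equation}\label{calabi}
\phi=\Phi(z,\bar v)+\Phi(v,\bar z)-\Phi(z,\bar z)-\Phi(v,\bar v)
\end{equation}
is the Calabi function. This paragraph is only motivation. From now on $\hbar$ is
a formal parameter, and we assume neither positivity nor analyticity.

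\subsection{Formal integrals}
Put $\hbar=\e^2$ and $v=z+\e y$. For $f\in\A[[\hbar]]$, the symbols
\[
f(v,\bar z)=e^{\e y^i\del_i}f,\qquad
f(z,\bar v)=e^{\e\bar y^j\delb_j}f,\qquad
f(v,\bar v)=e^{\e(y^i\del_i+\bar y^j\delb_j)}f
\]
denote Taylor series. They lie in the ring $\A[y,\bar y][[\e]]$, and each of the
three maps preserves products.

A \emph{Gaussian series} is an expression $G=Fe^{-(Hy,y)}$, where
$F\in\A[y,\bar y][[\e]]$ and $(Hy,y)=h_{i\bar j}y^i\bar y^j$. In this subsection
$H$ may be any smooth family of invertible Hermitian matrices. Define
\begin{equation}\label{gauss}
\int G\,dy=\frac{1}{\det H}\,
\exp\Bigl(h^{i\bar j}\frac{\del^2}{\del y^i\del\bar y^j}\Bigr)F\,
\Big|_{y=\bar y=0}\ \in\A[[\e]].
\end{equation}
When $H>0$, this is the ordinary integral over $\CC^n$, taken at each power of
$\e$, with $dy$ normalized like $dz$. In all cases it obeys the usual rules.

\begin{lemma}\label{rules}
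Let $G$ be a Gaussian series.
\begin{enumerate}
\item[(i)] The integrals of $\del G/\del y^i$ and $\del G/\del\bar y^i$ vanish.
\item[(ii)] Integration commutes with the derivatives $\del_i$ and $\delb_i$ in
$z$ and $\bar z$.
\item[(iii)] If $\eta=By+O(\e)$ has components in $\A[y][[\e]]$, and the matrix
$B=B(z)$ is invertible, then
\[
\int G(\eta,\bar\eta)\,|\det(\del\eta/\del y)|^2\,dy=\int G\,dy .
\]
\end{enumerate}
\end{lemma}

The proof is in the Appendix. Rule (iii) is not needed for associativity.

\section{The non-normalized product}

\subsection{The product in a coordinate domain}
We use multi-indices and write $\Phi_{I\bar J}=\del^I\delb^J\Phi$.

\begin{lemma}\label{expansion}
The series~\eqref{calabi} depends only on $H$, and
\[
\phi/\hbar=-\sum_{|I|,|J|\ge1}\frac{\e^{|I|+|J|-2}}{I!J!}\,
\Phi_{I\bar J}\,y^I\bar y^J=-(Hy,y)+O(\e).
\]
\end{lemma}

\begin{proof}
The first three terms of~\eqref{calabi} cancel exactly those terms of
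$\Phi(v,\bar v)$ in which $I=0$ or $J=0$.
\end{proof}

The integrand of~\eqref{intro} is thus a Gaussian series, and we can make the
following definition, which is that of~\cite[Definition~3.2 and Remark~3.3]{RT}.

\begin{definition}
For $f,g\in\A[[\hbar]]$, set
\[
K(f,g)=f(z,\bar v)\,g(v,\bar z)\,e^{\phi/\hbar}\det H(v,\bar v),\qquad
f\bullet g=\int K(f,g)\,dy .
\]
\end{definition}

The series $K(f,g)$ is unchanged by $(\e,y)\mapsto(-\e,-y)$, so only even powers
of $\e$ survive the integration. Hence $\bullet$ is a series in $\hbar$ of
bidifferential operators, and $f\bullet g=fg+O(\hbar)$.

Introduce the operators
\[
P_i=\hbar\del_i+\del_i\Phi,\qquad \bar P_i=\hbar\delb_i+\delb_i\Phi,
\]
whose second terms act by multiplication.

\begin{lemma}\label{ward}
For holomorphic $a$ and antiholomorphic $b$,
\begin{align}
(af)\bullet g&=a\,(f\bullet g), & (P_if)\bullet g&=P_i(f\bullet g),\label{left}\\
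f\bullet(bg)&=b\,(f\bullet g), & f\bullet(\bar P_ig)&=\bar P_i(f\bullet g).
\label{right}
\end{align}
\end{lemma}

\begin{proof}
The first identity holds because $a(z,\bar v)=a$. For the second, consider the
derivation $\delta=\del_i-\e^{-1}\del/\del y^i$, which is differentiation in $z^i$
at fixed $v$. It kills all series of the form $u(v,\bar z)$ or $u(v,\bar v)$, and
it takes $u(z,\bar v)$ to $(\del_iu)(z,\bar v)$. In particular
$\delta\phi=(\del_i\Phi)(z,\bar v)-\del_i\Phi$, and the Leibniz rule gives
\[
K(P_if,g)=(\hbar\delta+\del_i\Phi)K(f,g)
=P_iK(f,g)-\e\frac{\del}{\del y^i}K(f,g).
\]
Now integrate, using rules (i) and (ii). The proof of~\eqref{right} is the same,
with $\delta=\delb_i-\e^{-1}\del/\del\bar y^i$.
\end{proof}

\begin{lemma}\label{unique}
Let $T$ be a power series in $\hbar$ of differential operators. Suppose that $T$
commutes with all $z^i$ and $P_i$, or with all $\bar z^i$ and $\bar P_i$. If
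$Tu=0$ for some $u=1+O(\hbar)$, then $T=0$.
\end{lemma}

\begin{proof}
The two cases are complex conjugate, so consider the first. If $T\ne0$, let $D$ be
its first nonzero coefficient. Then $D1=0$, and $D$ commutes with multiplication
by the $2n$ functions $z^i$ and $\del_i\Phi$. So $D$ kills every polynomial in
these functions. Since $H$ is invertible, their differentials span the
complexified cotangent space at each point. Hence the polynomials realize every
finite jet at each point, and $D=0$, a contradiction.
\end{proof}

\begin{theorem}\label{ass}
The product $\bullet$ is associative. The equation $1\bullet e_\hbar=1$ has a
unique solution $e_\hbar=1+O(\hbar)$, and this solution is a two-sided unit.
\end{theorem}

\begin{proof}
The operator $g\mapsto1\bullet g$ is $\id+O(\hbar)$, hence invertible. This gives
$e_\hbar$. We now apply Lemma~\ref{unique} three times.

By~\eqref{left}, the operator $f\mapsto f\bullet e_\hbar-f$ commutes with $z^i$
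and $P_i$. It kills $1$, so it vanishes. Thus $e_\hbar$ is a right unit.

By~\eqref{right}, the two operators
\[
u\mapsto e_\hbar\bullet u-u,\qquad
u\mapsto(f\bullet g)\bullet u-f\bullet(g\bullet u)
\]
commute with $\bar z^i$ and $\bar P_i$. Both kill the right unit $e_\hbar$, so
both vanish.
\end{proof}

\subsection{Feynman graphs}
We consider finite directed graphs, allowing loops, multiple edges and several
components. Let $d(x)$ be the valence of a vertex $x$. Let $\mathcal G$ be the set
of isomorphism classes of such graphs with vertices of the following kinds:
\begin{itemize}
\item one vertex $L$, with no incoming edges, carrying the function $f$;
\item one vertex $R$, with no outgoing edges, carrying $g$;
\item any number of \emph{solid} vertices, each with $d\ge3$ and with at least one
incoming and one outgoing edge, carrying $-\Phi$;
\item any number of \emph{hollow} vertices, each with $d\ge1$, carrying
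$\Psi=\log|\det H|$.
\end{itemize}
Automorphisms act on vertices and edges, and preserve directions and kinds.

To form the weight $D_\G(f,g)$, give each edge its own pair of indices $i,j$. The
edge applies $\delb_j$ to the function at its tail, applies $\del_i$ to the
function at its head, and contributes a factor $h^{i\bar j}$. Multiply these
factors and the differentiated functions, and sum over the indices.

Let $\chi(\G)$ be the number of edges minus the number of solid vertices. Then
\begin{equation}\label{count}
2\chi(\G)=d(L)+d(R)+\sum_{x\ \mathrm{solid}}(d(x)-2)+\sum_{x\ \mathrm{hollow}}d(x).
\end{equation}
Every term of the two sums is positive, so there are finitely many graphs with a
given $\chi$.

\begin{theorem}\label{graphs}
For $f,g\in\A$,
\[
f\bullet g=\sum_{\G\in\mathcal G}\frac{\hbar^{\chi(\G)}}{|\Aut(\G)|}\,D_\G(f,g).
\]
\end{theorem}

\begin{proof}
This is the standard Wick expansion. We have
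\[
K(f,g)=\det H\cdot f(z,\bar v)\,g(v,\bar z)\,e^{V}e^{-(Hy,y)},
\]
where $V=\phi/\hbar+(Hy,y)+\Psi(v,\bar v)-\Psi$. Regard a Taylor term of degree
$p$ in $y$ and $q$ in $\bar y$ as a vertex with $p$ incoming and $q$ outgoing
legs. Written with ordered indices, it has coefficient $1/p!q!$. By
Lemma~\ref{expansion}, the terms of $V$ are exactly the solid and hollow vertices.

Fix $d(L)$, $d(R)$ and the number $m_t$ of vertices of each type $t$, a type being
a colour together with a pair $(p_t,q_t)$. The corresponding term of
$f(z,\bar v)g(v,\bar z)e^V$ has coefficient $1/N$, where
\[
N=d(L)!\,d(R)!\prod_t m_t!\,(p_t!\,q_t!)^{m_t}.
\]
This is the order of the group that permutes vertices of equal type and, at each
vertex, legs of equal direction. Formula~\eqref{gauss} cancels $\det H$ and sums
over all matchings of outgoing with incoming legs, with a factor $h^{i\bar j}$ for
each pair. The orbits of the group on matchings are the isomorphism classes of
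graphs, and the stabilizers are their automorphism groups. So $\G$ arises from
$N/|\Aut(\G)|$ matchings. Its power of $\e$ is the right side of~\eqref{count}.
\end{proof}

\begin{corollary}\label{first}
There is a function $A\in\A$ such that
\[
f\bullet g=fg+\hbar\,(Afg+h^{i\bar j}\,\delb_jf\,\del_ig)+O(\hbar^2).
\]
In particular $\bullet$ is a $\star$-product. Moreover
$\overline{f\bullet g}=\bar g\bullet\bar f$.
\end{corollary}

\begin{proof}
Use~\eqref{count} with $\chi=1$. The graphs with $d(L)=d(R)=0$ give $Afg$. The only
graph with $d(L)+d(R)=2$ is a single edge from $L$ to $R$. If $d(L)+d(R)=1$, there
is one further vertex. It is either hollow of valence one, or solid of valence
three with a loop. These two graphs have no nontrivial automorphisms, and their
weights cancel because $d\Psi=h^{k\bar l}\,dh_{k\bar l}$. Finally, complex
conjugation reverses all edges and exchanges $L$ with $R$.
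\end{proof}

\subsection{The trace}
For compactly supported $f$, put $\tau(f)=\int_Uf\,d\mu_\hbar$.

\begin{proposition}\label{trace}
If $f$ or $g$ has compact support, then $\tau(f\bullet g)=\tau(g\bullet f)$.
\end{proposition}

\begin{proof}
Let $S(f,g)=K(f,g)\det H(z,\bar z)$, so that $\hbar^n\tau(f\bullet g)$ is the
integral over $U$ of $\int S(f,g)\,dy$. The substitution
$(z,y)\mapsto(z+\e y,-y)$ exchanges $z$ and $v$, and $\phi$ is symmetric in them.
Hence
\[
S(g,f)=e^{\e(y^i\del_i+\bar y^j\delb_j)}\bigl(S(f,g)|_{y\mapsto-y}\bigr).
\]
By rule (iii), the change of sign does not affect the integral in $y$. The
exponential adds only derivatives in $z$ and $\bar z$ of Gaussian series with
compact support in $U$. By rule (ii), these contribute a divergence, whose
integral over $U$ is zero.
\end{proof}

\subsection{The product on a K\"ahler manifold}

\begin{proposition}\label{cov}
Let $\gamma:U\to U'$ be biholomorphic, and let $\Phi=\Phi'\circ\gamma$. If
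$\bullet'$ is the product on $U'$ defined by $\Phi'$, then
\[
(f\circ\gamma)\bullet(g\circ\gamma)=(f\bullet'g)\circ\gamma .
\]
\end{proposition}

\begin{proof}
Put $\eta=\e^{-1}(\gamma(v)-\gamma(z))=D\gamma(z)\,y+O(\e)$, so that
$\del\eta/\del y=D\gamma(v)$. Since $\gamma$ is holomorphic, each of the three
Taylor series of $u\circ\gamma$ at $z$ is obtained from the corresponding series
of $u$ at $\gamma(z)$ by substituting $\eta,\bar\eta$ for $y,\bar y$. Also
$\det H=(\det H'\circ\gamma)\,|\det D\gamma|^2$. Therefore
\[
K(f\circ\gamma,g\circ\gamma)(z;y,\bar y)
=K'(f,g)(\gamma(z);\eta,\bar\eta)\,|\det(\del\eta/\del y)|^2 ,
\]
and rule (iii) applies.
\end{proof}

\begin{theorem}[Reshetikhin--Takhtajan]\label{main}
Let $M$ be a complex manifold with a smooth symplectic form $\omega$ of type
$(1,1)$. There is a $\star$-product $\bullet$ on $C^\infty(M)[[\hbar]]$ that is
given, in all holomorphic coordinates and for all local potentials, by the formal
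integral~\eqref{intro}, or equivalently by the graph sum of Theorem~\ref{graphs}.
It has a unit $e_\hbar=1+O(\hbar)$ and satisfies
$\overline{f\bullet g}=\bar g\bullet\bar f$. If $f$ or $g$ has compact support,
then $\int_Mf\bullet g\,d\mu_\hbar=\int_Mg\bullet f\,d\mu_\hbar$.
\end{theorem}

\begin{proof}
A closed real $(1,1)$-form has real local potentials. The local products do not
depend on the potential, by Lemma~\ref{expansion}, or on the coordinates, by
Proposition~\ref{cov}. So they glue. The local units glue as well, being the unique
solutions of $1\bullet e_\hbar=1$. Associativity, the first order term and the
conjugation property are local, and are given by Theorem~\ref{ass} and
Corollary~\ref{first}. The last assertion reduces to Proposition~\ref{trace} by a
partition of unity.
\end{proof}

\section{The normalized product}

Let $M$ be as in Theorem~\ref{main}. The unit $e_\hbar=1+O(\hbar)$ is invertible
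for the pointwise product, so we may twist by it as in~\cite{RT}.

\begin{definition}
Set $f\star g=e_\hbar^{-1}\bigl((e_\hbar f)\bullet(e_\hbar g)\bigr)$.
\end{definition}

In coordinates this is Berezin's integral~\eqref{berezin}, read formally.

\begin{theorem}\label{normal}
The product $\star$ is a normalized $\star$-product on $M$, and
\[
f\star g=fg+\hbar\,h^{i\bar j}\,\delb_jf\,\del_ig+O(\hbar^2).
\]
It has separation of variables: $a\star f=af$ and $f\star b=fb$ for local
holomorphic $a$ and antiholomorphic $b$. The functional
$\tr f=\int_Me_\hbar f\,d\mu_\hbar$ satisfies $\tr(f\star g)=\tr(g\star f)$
whenever $f$ or $g$ has compact support.
\end{theorem}

\begin{proof}
Multiplication by $e_\hbar$ carries $\star$ to $\bullet$ and $1$ to $e_\hbar$. This
gives associativity, the unit and the trace property. By Corollary~\ref{first},
the equation $1\bullet e_\hbar=1$ gives $e_\hbar=1-\hbar A+O(\hbar^2)$, and the
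expansion follows. By~\eqref{left},
\[
a\star f=e_\hbar^{-1}\,a\,\bigl(e_\hbar\bullet(e_\hbar f)\bigr)=af,
\]
and~\eqref{right} gives $f\star b=fb$ in the same way.
\end{proof}

\begin{remark}
Lemma~\ref{ward} also locates $\star$ in the classification of~\cite{Kar1}. Put
$\tilde\Phi=\Phi+\hbar\log e_\hbar$. Then $e_\hbar\,\del_i\tilde\Phi=P_ie_\hbar$,
so~\eqref{left} gives
\[
(\del_i\tilde\Phi)\star f=e_\hbar^{-1}P_i(e_\hbar f)
=\hbar\del_if+(\del_i\tilde\Phi)f .
\]
This relation says that $\tilde\Phi$ is a formal potential of $\star$ in
Karabegov's sense.
\end{remark}

\begin{remark}
The same argument produces Karabegov's product for any formal potential
$\Phi+\hbar\Theta$, $\Theta\in\A[[\hbar]]$. Use this potential in $\phi$, $P_i$
and $\bar P_i$, leaving $H$ unchanged. The proofs of Lemmas~\ref{ward}
and~\ref{unique} and of Proposition~\ref{cov} are unaffected. The invertible
operator $\Lambda g=1\bullet g$ commutes with antiholomorphic functions and with
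$\bar P_i$, so the product $f*g=f\bullet\Lambda^{-1}g$ again
satisfies~\eqref{left} and~\eqref{right}. The proof of Theorem~\ref{ass} shows
that $*$ is associative and has a unit. This unit is $1$, because $1*g=g$. Putting
$f=1$ in~\eqref{left} gives $a*g=ag$ and $\del_i(\Phi+\hbar\Theta)*g=P_ig$, and
putting $g=1$ in~\eqref{right} gives the corresponding relations on the right.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{rules}]
Consider first (i), (ii) and the linear case $\eta=By$ of (iii). For $H>0$ these
are rules of calculus, applied to a polynomial times a decaying Gaussian. Now fix
a point $z$ and a power of $\e$. By~\eqref{gauss}, each rule is an identity between
rational functions of the entries of $H(z)$, whose denominators are powers of
$\det H(z)$. The other data enter as independent parameters: the matrix $B(z)$,
the first derivatives of $H$, and the values and first derivatives of the
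coefficients of $F$. Positive matrices form a nonempty open set of Hermitian
matrices, so the identity holds whenever $\det H(z)\ne0$. This is the permanence
principle used in~\cite{RT}, needed here only for moments of a Gaussian.

It remains to prove (iii) when $\eta=y+O(\e)$, since a general $\eta$ is such a
substitution composed with a linear one. Put $\eta_t=y+t(\eta-y)$ and
\[
\Omega=G\,dy^1\wedge\dots\wedge dy^n\wedge d\bar y^1\wedge\dots\wedge d\bar y^n .
\]
Pull $\Omega$ back by $(t,y)\mapsto\eta_t$, and write the result as
$\Omega_t+dt\wedge\beta_t$. The coefficients of $\Omega_t$ and $\beta_t$ are
Gaussian series, polynomial in $t$ at each power of $\e$. The form $\Omega$ has top
degree, so its pullback is closed, which means that
$\del\Omega_t/\del t=d\beta_t$, with $d$ taken in $y$ and $\bar y$. By (i), the
integral of $\Omega_t$ is independent of $t$. Its values at $t=1$ and $t=0$ are the
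two sides of (iii).
\end{proof}

\end{document}
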